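\documentclass[12pt,reqno]{amsart}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\usepackage{amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\title{On the radial period of spherical galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the period of radial oscillation of a star in a spherical steady state of the gravitational Vlasov-Poisson system. We prove that, at fixed angular momentum, it is a strictly increasing function of the energy throughout the support of every isotropic polytrope and every King model. For anisotropic polytropes we determine exactly when the same is true. As an application, we obtain an integrated decay estimate for phase mixing in these galaxies.
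\end{abstract}

\maketitle

\section{Introduction}

How a galaxy returns to equilibrium is one of the oldest questions of stellar dynamics. The standard model is the Vlasov-Poisson system
\[
\partial_tf+v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=0,\qquad \Delta U=4\pi\rho,\qquad \rho=\int_{\mathbb R^3}f\,dv;
\]
see Binney-Tremaine \cite{BT}. The stability theory of its spherical equilibria goes back to Antonov and is by now well developed; see Lemou-M\'ehats-Rapha\"el \cite{LMR} and the references there. Whether a perturbation is damped or keeps oscillating is much less understood. The answer depends on the frequencies of the stellar orbits.

Write $r=|x|$, $E=\frac12|v|^2+U(r)$ and $L=|x\times v|^2$. The classical equilibria have the form
\[
f_0=\Phi(E_0-E)L^\ell,\qquad \ell>-1,
\]
where $\Phi$ is positive on $(0,\infty)$ and zero elsewhere. They are called \emph{isotropic} if $\ell=0$. The main examples are the \emph{polytropes}, given by $\Phi(\eta)=\eta^k$ with $k>-1$ and $k+\ell+\frac32>0$, and the \emph{King models} \cite{King}, given by $\Phi(\eta)=e^\eta-1$ and $\ell=0$. In terms of $\theta=E_0-U$, the density is
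\begin{equation}\label{rho}
\rho(r)=r^{2\ell}\varrho(\theta(r)),\qquad \varrho(\theta)=c_\ell\int_0^\theta\Phi(\eta)(\theta-\eta)^{\ell+\frac12}d\eta,
\end{equation}
with $c_\ell>0$. We always assume that $0<\theta(0)<\infty$ and that $\varrho\in C^2(0,\infty)$. The radius $R\in(0,\infty]$ of the galaxy is the first zero of $\theta$.

Let $\Psi_L(r)=U(r)+L/(2r^2)$. We call a pair $(E,L)$ with $L>0$ an \emph{orbit} if $\{\Psi_L<E\}$ is a nonempty bounded interval $(r_-,r_+)$. Its \emph{radial period} is
\begin{equation}\label{T}
T(E,L)=2\int_{r_-}^{r_+}\frac{dr}{\sqrt{2(E-\Psi_L(r))}}.
\end{equation}
The orbits populated by stars form the set $\Omega=\{\text{orbits with }E\le E_0\}$.

\medskip
\textbf{The monotonicity problem.} For the polytropes and the King models, is it true that $\partial_ET>0$ everywhere on $\Omega$?
\medskip

Had\v zi\'c-Rein-Straub \cite{HRS} and Kunze \cite{Kunze} showed that the range of $T$ determines the essential spectrum of the linearized system, and that the finer behavior of $T$ enters the criteria for undamped oscillations. In \cite{HRS}, monotonicity was proved for the plane symmetric analogues of these equilibria, while the oscillation result in spherical symmetry was left conditional on a monotonicity assumption. The non-vanishing of the derivative of the period is also the basic hypothesis in the quantitative theory of phase mixing; see Had\v zi\'c-Rein-Schrecker-Straub \cite{HRSS2}. For a related non-degeneracy condition, see Rioseco-Sarbach \cite{RS}.

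In three dimensions, the damping results known to us concern the Kepler potential, where $T$ is explicit, or its perturbation by a small amount of matter around a central point mass. See Chaturvedi-Luk \cite{CL}, Had\v zi\'c-Rein-Schrecker-Straub \cite{HRSS1} and Had\v zi\'c-Schrecker \cite{HS}. A self-gravitating galaxy has no such small parameter, and its potential is not explicit. Straub \cite{Straub} carried out an extensive numerical study of $T$, but we know of no proof of monotonicity for a King model or for an isotropic polytrope with $0\le k<\frac72$.

We solve the problem for a class of equilibria that contains both families. The class is described by the local polytropic index $n(\theta)=\theta\varrho'(\theta)/\varrho(\theta)$:
\begin{equation}\label{H}
n(\theta)>0,\qquad n(\theta)\text{ is nondecreasing},\qquad n(\theta)/\theta\text{ is nonincreasing}.\tag{H}
\end{equation}

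\begin{theorem}\label{main}
Let $-1<\ell\le0$ and assume \eqref{H}. Then $\partial_ET>0$ on $\Omega$. In particular, this holds for
\begin{enumerate}
\item every polytrope with $-1<\ell\le 0$;
\item every King model, whatever its central potential, and more generally every lowered isothermal model, given by $\Phi(\eta)=\sum_{j\ge0}\eta^{g+j}/\Gamma(g+j+1)$ with $g\ge0$.
\end{enumerate}
\end{theorem}

The values $g=0,1,2$ give the models of Woolley, King and Wilson; see \cite{GZ}.

Our strategy resembles that in the work of Chen-Hu-Liu-Zhao \cite{CHLZ} on the planar Gaussian Minkowski problem, which builds on Andrews \cite{Andrews}; see also \cite{LW,Tao}. There, a first integral turns a half-period into an integral $\Theta$ over a fixed interval. One proves that the integrand is monotone in the amplitude for all admissible parameters, and computes the limit of small amplitude. Two observations are needed here. First, we work with an auxiliary integral $\Theta$ in the variable $r^{-2}$, whose derivative equals $\partial_ET$. The monotonicity of its integrand reduces to a differential inequality of Schaaf \cite{Schaaf}. Second, an admissible orbit satisfies $L\le2r^2\theta(r)$ at each of its points. This makes Schaaf's inequality vacuous near the surface of the galaxy, where derivatives of $\rho$ may be unbounded.

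In the isotropic case, the derivative does not degenerate at the circular orbits, at the radial orbits, or at the center.

\begin{theorem}\label{uniform}
Let $\ell=0$ and $R<\infty$. Assume \eqref{H} and $\varrho\in C^1[0,\infty)$. Then $T$ and $\partial_ET$ are bounded on $\Omega$, from above and from below, by positive constants.
\end{theorem}

This covers the isotropic polytropes with $-\frac12\le k<\frac72$ and all King models, since these have finite radius (see \cite{RR}). It leads to a decay estimate that requires no smoothness of the data.

\begin{theorem}[Integrated decay]\label{decay}
In the setting of Theorem \ref{uniform}, let $f_{\rm in}\in L^2(\mathbb R^6)$ be spherically symmetric and supported in $\{E\le E_0\}$. Let $f(t)$ be its transport by the flow of the steady potential $U$, and let $\bar f$ be its average along the orbits. Then, for every bounded spherically symmetric function $\psi$,
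\[
\int_{\mathbb R}\left|\iint(f(t)-\bar f)\,\psi\,dx\,dv\right|^2dt\le C\|\psi\|_{L^\infty}^2\|f_{\rm in}\|_{L^2}^2,
\]
where $C$ depends only on the steady state.
\end{theorem}

Taking for $\psi$ the indicator function of $\{|x|<r\}$ shows that the gravitational force generated by $f(t)-\bar f$ is square integrable in time at every radius.

Neither of the two hypotheses of Theorem \ref{main} can be omitted.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item If $\ell>0$, then $\partial_ET$ is negative somewhere on $\Omega$. Thus a polytrope satisfies $\partial_ET>0$ on $\Omega$ if and only if $\ell\le0$.
\item There is an isotropic steady state of finite radius, with $\Phi$ smooth and $\Phi'>0$ on $(0,\infty)$, for which $\partial_ET$ is negative somewhere on $\Omega$.
\end{enumerate}
\end{theorem}

Finally, we point out what is not proved here. Theorem \ref{decay} concerns transport in the steady potential, and not the full linearized system. Theorem \ref{main} shows that the supremum of $T$ is approached along $E=E_0$, but it does not locate it on that edge, as the oscillation criterion of \cite{HRS} requires. We also do not treat shells, which have a positive lower cut-off in $L$.

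\section{Preliminaries}

Let $m(r)=4\pi\int_0^rs^2\rho(s)\,ds$, so that $U'=m/r^2$. The function $r^3\Psi_L'=rm-L$ increases strictly from $-L$. Hence $\Psi_L$ has at most one critical point $r_L$, and for every orbit we have $0<r_-<r_L<r_+$ and $\Psi_L'(r_-)<0<\Psi_L'(r_+)$. We write $E_{\min}(L)=\Psi_L(r_L)$. If $(E,L)\in\Omega$, then
\begin{equation}\label{admissible}
0<L\le2r^2(E-U(r))\le2r^2\theta(r)\qquad\text{for }r\in[r_-,r_+].
\end{equation}
In particular $[r_-,r_+]\subset(0,R)$. On $(0,R)$, the density is positive and $C^2$, and $U$ is $C^4$.

We denote second divided differences by $h[x_1,x_2,x_3]$. Recall that
\begin{equation}\label{HG}
h[x_1,x_2,x_3]=\iint_{s,t\ge0,\ s+t\le1}h''\big(sx_1+tx_2+(1-s-t)x_3\big)\,ds\,dt.
\end{equation}

A dot stands for $r\frac{d}{dr}$. We use the scale invariant quantities
\[
u=\frac{4\pi r^3\rho}{m},\qquad\gamma=-\frac{\dot\rho}{\rho},
\]
which satisfy
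\begin{equation}\label{udot}
\dot m=um,\qquad\dot u=u(3-u-\gamma).
\end{equation}
For a steady state with $\varrho'>0$, we also set
\[
\beta=-2\ell,\qquad b=3-\beta,\qquad y=\frac mr\,\frac{\varrho'(\theta)}{\varrho(\theta)},\qquad\nu=\frac{\varrho(\theta)\varrho''(\theta)}{\varrho'(\theta)^2}.
\]
The pair $(u,y)$ is a version of the Milne variables of stellar structure. Since $\dot\theta=-m/r$, we have $\gamma=\beta+y$ and
\begin{equation}\label{system}
\dot u=u(b-u-y),\qquad\dot y=y(u-1)+(1-\nu)y^2,\qquad\frac{r\theta}{m}=\frac ny.
\end{equation}
The function $r^\beta\rho=\varrho(\theta(r))$ is strictly decreasing, so $m>4\pi r^3\rho/b$. Moreover $m/r=O(r^{b-1})$ as $r\to0$, and $b>1$. Therefore
\begin{equation}\label{ubound}
0<u<b,\qquad y>0,\qquad\lim_{r\to0}(u,y)=(b,0).
\end{equation}
From $\theta n'=n-(1-\nu)n^2$ we see that the two monotonicity conditions in \eqref{H} say precisely that
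\begin{equation}\label{H2}
0\le1-\nu\le\frac1n.
\end{equation}

\begin{prop}\label{examples}
The polytropes and the lowered isothermal models satisfy \eqref{H}.
\end{prop}

\begin{proof}
For a polytrope, $n\equiv k+\ell+\frac32$. For a lowered isothermal model, put $p=g+\ell+\frac32>0$. By \eqref{rho}, up to a constant factor,
\[
\varrho(\theta)=\sum_{j\ge0}\frac{\theta^{p+j}}{\Gamma(p+j+1)}.
\]
A sum of exponentials is log-convex. Hence $\log\varrho$ is convex in $\log\theta$, which means that $n$ is nondecreasing. Also $\varrho'=\varrho+\theta^{p-1}/\Gamma(p)$, so
\[
\frac{n(\theta)}{\theta}=1+\frac{1}{\Gamma(p)}\Big(\sum_{j\ge0}\frac{\theta^{j+1}}{\Gamma(p+j+1)}\Big)^{-1}
\]
is positive and decreasing.
\end{proof}

\section{An integral associated with the derivative of the period}\label{sec integral}

In this section $\rho$ may be any spherical density. We fix an orbit $(E,L)$ and assume that $\rho$ is positive and $C^2$ near $[r_-,r_+]$. Put $\xi=r^{-2}$, $\xi_1=r_+^{-2}$, $\xi_2=r_-^{-2}$, and
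\[
V(\xi)=\xi\,(\Psi_L-E)=\xi\,U(\xi^{-1/2})+\tfrac12L\xi^2-E\xi.
\]
Then $V<0$ on $(\xi_1,\xi_2)$, $V$ vanishes at both ends, and $V'(\xi_1)<0<V'(\xi_2)$. Formula \eqref{T} becomes
\begin{equation}\label{Txi}
T(E,L)=\int_{\xi_1}^{\xi_2}\frac{d\xi}{\xi\sqrt{-2V(\xi)}}.
\end{equation}
For $e$ close to $0$, let $\xi_i(e)$ be the solution of $V=e$ close to $\xi_i$, and define
\[
\Theta(e)=\int_{\xi_1(e)}^{\xi_2(e)}\frac{d\xi}{\sqrt{2(e-V(\xi))}}.
\]
This is the half-period of a particle of energy $e$ in the potential $V$. For a homogeneous ball $V$ is a quadratic polynomial, which is the reason for our choice of variable.

\begin{lemma}\label{exchange}
We have $\partial_ET(E,L)=\Theta'(0)$.
\end{lemma}

\begin{proof}
Let $E$ vary too, and consider
\[
I(E,e)=\int_{\xi_1}^{\xi_2}\frac{\sqrt{2(e-V(\xi))}}{\xi}\,d\xi,\qquad \xi_i=\xi_i(E,e).
\]
We have $e-V(\xi)=(\xi-\xi_1)(\xi_2-\xi)V[\xi_1,\xi,\xi_2]$. The last factor is positive on $[\xi_1,\xi_2]$, and it is a $C^2$ function of its arguments by \eqref{HG}. The $\xi_i$ are $C^2$ by the implicit function theorem. Substituting $\xi=(1-t)\xi_1+t\xi_2$ therefore shows that $I$ is $C^2$.

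The integrand of $I$ vanishes at both ends, and $\partial_EV=-\xi$. Thus $\partial_EI=\Theta$, while $\partial_eI(E,0)=T(E,L)$ by \eqref{Txi}. The lemma follows from $\partial_E\partial_eI=\partial_e\partial_EI$.
\end{proof}

We now move $\Theta$ to a fixed interval. Suppose that $V$ has exactly one critical point $\xi_*$ in $[\xi_1,\xi_2]$, and that $V''(\xi_*)>0$. Set
\[
W=V-V(\xi_*),\qquad\sigma=\operatorname{sgn}(\xi-\xi_*)\sqrt{2W(\xi)},\qquad a=\sqrt{-2V(\xi_*)}.
\]
Since $\sigma=(\xi-\xi_*)\sqrt{2V[\xi_*,\xi_*,\xi]}$, the map $\xi\mapsto\sigma$ is an increasing $C^2$ diffeomorphism near $[\xi_1,\xi_2]$. Denote its inverse by $\varphi$. The substitution $\sigma=\sqrt{a^2+2e}\,\sin\alpha$ gives
\[
\Theta(e)=\int_{-\pi/2}^{\pi/2}\varphi'\big(\sqrt{a^2+2e}\,\sin\alpha\big)\,d\alpha.
\]
By Lemma \ref{exchange},
\begin{equation}\label{fixed}
\partial_ET=\frac1a\int_0^{\pi/2}\big(\varphi''(a\sin\alpha)-\varphi''(-a\sin\alpha)\big)\sin\alpha\,d\alpha.
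\end{equation}
It is therefore enough to show that $\varphi''$ is increasing. This will depend on the sign of
\[
S=5(V''')^2-3V''V''''.
\]

\begin{lemma}\label{derivatives}
At $\xi=r^{-2}$ we have
\[
V''=\frac{rm}{4}X,\qquad V'''=\frac{r^3m}{8}A,\qquad V''''=\frac{r^5m}{16}B,\qquad S=\frac{r^6m^2}{64}(5A^2-3XB),
\]
where
\[
X=\frac{4L}{rm}-(3-u),\qquad A=3-u+u\gamma,\qquad B=u(\gamma^2-7\gamma-\dot\gamma)-3(3-u).
\]
For a steady state with $\varrho'>0$,
\begin{equation}\label{B}
B=uy(\nu y-u-2b)-u\beta(7-\beta)-3(3-u).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\frac{d}{d\xi}$ is $-\frac{r^2}{2}$ times the dot derivative, and $\dot U=m/r$. Hence $V'=U-\frac{m}{2r}+L\xi-E$. Three more differentiations, using \eqref{udot}, give the first three formulas with
\[
A=(1+u)(3-u)-\dot u,\qquad B=-(3+u)A-\dot A.
\]
These simplify to the stated expressions. To obtain \eqref{B}, insert $\gamma=\beta+y$ and use \eqref{system}.
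\end{proof}

\section{Estimating $\Theta'$}

The first three lemmas of this section hold in the generality of Section \ref{sec integral}. Lemmas \ref{identity} and \ref{criterion} amount to the criterion of Schaaf \cite{Schaaf}, applied to $V$. We include proofs because the formula in Lemma \ref{identity} is also needed for small amplitudes.

\begin{lemma}\label{identity}
Let $\xi_*$, $W$ and $\varphi$ be as above. For $\sigma\ne0$ and $\xi=\varphi(\sigma)$,
\[
\varphi'''(\sigma)=\varphi'(\sigma)\frac{N(\xi)}{V'(\xi)^4},\qquad\text{where}\quad N=6W(V'')^2-3(V')^2V''-2WV'V'''.
\]
If $V''>0$ between $\xi_*$ and $\xi$, endpoints included, then
\begin{equation}\label{N}
N(\xi)=\frac13V''(\xi)^{5/3}\int_{\xi_*}^{\xi}(V'')^{-8/3}\,S\,(W^2)'.
\end{equation}
\end{lemma}

\begin{proof}
From $W(\varphi(\sigma))=\sigma^2/2$ we get $\varphi'=\sigma/V'$ and $\varphi''=\big((V')^2-2WV''\big)/(V')^3$. The $\xi$-derivative of the last expression is $N/(V')^4$. Next,
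\[
N'=10WV''V'''-5(V')^2V'''-2WV'V'''',
\]
so that $3V''N'-5V'''N=2WV'S$. In other words,
\[
\big(N(V'')^{-5/3}\big)'=\tfrac13(V'')^{-8/3}S\,(W^2)'.
\]
Since $N(\xi_*)=0$, formula \eqref{N} follows.
\end{proof}

\begin{lemma}\label{small}
Fix $L$, and suppose that $\rho$ is positive and $C^2$ near $r_L$. Then, at $\xi=r_L^{-2}$, we have $X=1+u>0$ and
\[
\lim_{E\downarrow E_{\min}(L)}\partial_ET(E,L)=\frac{\pi S}{24\,(V'')^{7/2}}.
\]
\end{lemma}

\begin{proof}
At $r_L$ we have $L=rm$, which gives $X=1+u$. The functions $V''$ and $S$ do not depend on $E$, and $[\xi_1,\xi_2]$ shrinks to the point $r_L^{-2}$. So $V$ is eventually uniformly convex on this interval, and \eqref{fixed} applies. Uniformly on the interval,
\[
(V')^2=2V''W(1+o(1)),\qquad\varphi'=(V'')^{-1/2}+o(1),\qquad N=W^2\Big(\frac{S}{3V''}+o(1)\Big),
\]
the last by \eqref{N}. Hence $\varphi'''=S/\big(12(V'')^{7/2}\big)+o(1)$. Insert this into \eqref{fixed}.
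\end{proof}

\begin{lemma}\label{criterion}
Suppose that $A>0$ on $[r_-,r_+]$, and that $5A^2>3XB$ at each point of $[r_-,r_+]$ where $X>0$. Then $\partial_ET(E,L)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{derivatives}, $V'$ is strictly convex on $[\xi_1,\xi_2]$. Since $V'(\xi_1)<0<V'(\xi_2)$, it has exactly one zero $\xi_*$, and $V''(\xi_*)>0$. As $V''$ is increasing, the set $\{V''>0\}$ is an interval containing $[\xi_*,\xi_2]$. On this interval $S>0$, and $(W^2)'$ has the sign of $\xi-\xi_*$. By \eqref{N}, $N>0$ there, except at $\xi_*$.

At a point where $V''\le0$ we have $\xi<\xi_*$, so $V'<0$, $W>0$ and $V'''>0$. All three terms of $N$ are then nonnegative, and the last one is positive.

Thus $\varphi'''>0$ on $[-a,a]\setminus\{0\}$. So $\varphi''$ is strictly increasing, and \eqref{fixed} gives the result.
\end{proof}

The following consequence does not require the density to come from a steady state.

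\begin{coro}
Let $\rho\in C^2(0,\infty)$ be positive, with $r^2\rho$ integrable near $0$. If $\rho'<0$ and $r^8\rho'$ is nonincreasing, then $\partial_ET>0$ for every orbit.
\end{coro}

\begin{proof}
Since $\rho'<0$, we have $u<3$ and $\gamma>0$, so $A>0$. The second hypothesis says that $\gamma^2-7\gamma-\dot\gamma\le0$, so $B<0$. Apply Lemma \ref{criterion}.
\end{proof}

The hypotheses hold whenever $\gamma$ is nondecreasing with values in $(0,7]$. This includes the profiles of Plummer, Hernquist, Jaffe and Navarro-Frenk-White. For a galaxy of finite radius, however, $\gamma$ is unbounded near the surface, and we must use the constraint \eqref{admissible}.

For the rest of this section, assume $-1<\ell\le0$ and \eqref{H}. Then $0\le\beta<2$ and $1<b\le3$. Write $d=3-u$, which is positive by \eqref{ubound}. By Lemma \ref{derivatives} and \eqref{H2},
\begin{equation}\label{AB}
A\ge d+uy>0,\qquad B\le uy(y-u-2b)-3d.
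\end{equation}
We divide the galaxy into two parts according to the size of $n$.

\begin{lemma}\label{inner}
If $r\in(0,R)$ and $n(\theta(r))>3b$, then $B<0$ at $r$.
\end{lemma}

\begin{proof}
Since $\theta$ decreases and $n$ is nondecreasing, we have $n>3b$ on all of $(0,r]$. By \eqref{H2}, $\nu>1-\frac1{3b}$ there.

We claim that $u+y<2b$ on $(0,r]$. This is true near $0$ by \eqref{ubound}. At a first point where $u+y=2b$, the system \eqref{system} would give
\[
0\le\dot u+\dot y=u(b-u)-y+(1-\nu)y^2=-\nu y^2+(3b-1)y-2b^2.
\]
But the discriminant of the right side is
\[
(3b-1)^2-8b^2\nu<b^2-\tfrac{10}{3}b+1=(b-3)\big(b-\tfrac13\big)\le0,
\]
so the right side is negative. This proves the claim. Now $B<0$ follows from \eqref{AB}.
\end{proof}

The other part requires an elementary inequality.

\begin{lemma}\label{elementary}
Let $0<u<3$, $d=3-u$ and $6<t<72/d$. Then
\[
P:=5(d+ut)^2-3\Big(\frac{72}{t}-d\Big)\big(ut(t-u-6)-3d\big)>0.
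\]
\end{lemma}

\begin{proof}
Expanding, we find
\[
\frac Pu=(9+2u)t^2-(240+u-3u^2)t+216(6+u)+\frac du\Big(\frac{648}{t}-4d\Big).
\]
We have $u-3u^2\le1$ and $4d<288/t$. Therefore
\[
\frac Pu>\big(9t^2-241t+1296\big)+\Big(u(2t^2+216)+\frac{1080}{ut}\Big)-\frac{360}{t}.
\]
The first bracket is at least $1296-241^2/36>-318$. Since $2t+216/t\ge2\sqrt{432}>41$, the second bracket is at least
\[
2\sqrt{1080\,(2t+216/t)}>2\sqrt{1080\cdot41}>420.
\]
Finally $360/t<60$. Hence $P/u>42$.
\end{proof}

\begin{lemma}\label{final}
Let $r\in(0,R)$ and $0<L\le2r^2\theta(r)$. If $X>0$ at $r$, then $5A^2>3XB$ at $r$.
\end{lemma}

\begin{proof}
We may assume that $B>0$. Then $n\le3b$ by Lemma \ref{inner}. Put $\lambda=b/3\le1$ and $t=y/\lambda$. By the last identity in \eqref{system},
\[
0<X\le\frac{8r\theta}{m}-d=\frac{8n}{y}-d\le\frac{72}{t}-d.
\]
By \eqref{AB} and $\lambda\le1$,
\[
A\ge\lambda(d+ut),\qquad0<B\le u\lambda t(\lambda t-u-6\lambda)-3d\le\lambda^2\big(ut(t-u-6)-3d\big).
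\]
In particular $6<t<72/d$. Lemma \ref{elementary} now gives $5A^2-3XB\ge\lambda^2P>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(E,L)\in\Omega$. By \eqref{admissible}, Lemma \ref{final} applies at every point of $[r_-,r_+]$. Also $A>0$ by \eqref{AB}. Lemma \ref{criterion} gives $\partial_ET(E,L)>0$. The two special cases follow from Proposition \ref{examples}.
\end{proof}

\section{Uniform monotonicity and phase mixing}

To reach the boundary of $\Omega$ we use the variables of H\'enon \cite{Henon}, namely $z=r^2$ and $Y(z)=zU(\sqrt z)$. A direct computation gives
\begin{equation}\label{Y}
Y'=U+\frac{m}{2r},\qquad Y''=\pi\rho+\frac{m}{4r^3}>0.
\end{equation}
The points $z_1=r_-^2$ and $z_2=r_+^2$ are those where the line $Ez-L/2$ meets the graph of $Y$. Hence $Ez-L/2-Y(z)=(z-z_1)(z_2-z)Y[z_1,z,z_2]$, and \eqref{T} becomes
\begin{equation}\label{tau}
T=\tau(z_1,z_2):=\int_0^1\frac{dt}{\sqrt{2t(1-t)\,Y[z_1,(1-t)z_1+tz_2,z_2]}}.
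\end{equation}
The function $\tau$ is symmetric, and $\tau(z,z)=\pi/\sqrt{Y''(z)}$.

\begin{proof}[Proof of Theorem \ref{uniform}]
Regard $\theta$ as a function of $z$. Since $\ell=0$,
\[
\frac{d\theta}{dz}=-2\pi\int_0^1\varrho(\theta(s^2z))s^2ds,\qquad Y''(z)=\pi\varrho(\theta(z))+\pi\int_0^1\varrho(\theta(s^2z))s^2ds.
\]
The first formula shows that $\theta\in C^2[0,R^2]$ and $d\theta/dz<0$. The second then shows that $Y''\in C^1[0,R^2]\cap C^2[0,R^2)$, and that $Y''>0$ and $Y'''<0$ on $[0,R^2]$. By \eqref{HG}, $\tau$ is positive and $C^1$ on $[0,R^2]^2$, it is $C^2$ on $[0,R^2)^2$, and $\partial_2\tau>0$. This proves the bounds for $T$.

Differentiating $Y(z_i)=Ez_i-L/2$ gives $\partial_Ez_i=z_i/(Y'(z_i)-E)$, where
\[
Y'(z_2)-E=(z_2-z_1)Y[z_1,z_2,z_2],\qquad Y'(z_1)-E=-(z_2-z_1)Y[z_1,z_1,z_2].
\]
Consequently, for every orbit with $r_+<R$,
\[
\partial_ET=Q(z_1,z_2):=\frac{F(z_1,z_2)-F(z_2,z_1)}{z_2-z_1},\qquad F(z_1,z_2)=\frac{z_2\,\partial_2\tau(z_1,z_2)}{Y[z_1,z_2,z_2]}.
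\]
The function $F$ is continuous on $[0,R^2]^2$ and $C^1$ on $[0,R^2)^2$. So $Q$ extends continuously to $[0,R^2]^2$ with the corner $(R^2,R^2)$ removed.

Let $K$ be the set of pairs $0\le z_1\le z_2\le R^2$ for which the chord of $Y$ (the tangent, if $z_1=z_2$) has slope at most $E_0$. This set is compact and contains the pairs coming from $\Omega$. It omits the corner, since $Y'(R^2)>E_0$ by \eqref{Y}. It remains to show that $Q>0$ on $K$.

If $z_1=0$, then $Q=\partial_2\tau(0,z_2)/Y[0,z_2,z_2]>0$; by continuity this includes $z_2=0$.

If $0<z_1<z_2$, write the chord as $Ez-L/2$. Then $L>0$, because $Y$ is strictly convex and $Y(0)=0$. Thus $(E,L)\in\Omega$, and $Q>0$ by Theorem \ref{main}.

If $z_1=z_2=r^2>0$, write the tangent as $Ez-L/2$. By \eqref{Y}, $L=rm=2r^2(E-U)\le2r^2\theta$. Thus $r=r_L<R$, and $Q$ is the limit computed in Lemma \ref{small}. It is positive by Lemma \ref{final}.
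\end{proof}

The next proof is a smoothing argument in the spirit of Kato \cite{Kato}.

\begin{proof}[Proof of Theorem \ref{decay}]
Let $q\in\mathbb R/\mathbb Z$ be the time since the last passage through $r_-$, divided by $T$, and let $\omega=1/T$. Up to a null set, spherically symmetric functions on $\{E\le E_0\}$ are functions of $(q,E,L)$ with $(E,L)\in\Omega$. For such functions $dx\,dv=4\pi^2T\,dq\,dE\,dL$, and the flow is $q\mapsto q+\omega t$. By Theorem \ref{uniform}, we have $0<T_0\le T\le T_1$ and $\partial_E\omega\le-c<0$ on $\Omega$ for some constants $T_0,T_1,c$.

Let $f_j$ and $\psi_j$ be the Fourier coefficients in $q$ of $f_{\rm in}$ and $\psi$, so that $\bar f$ is the coefficient with $j=0$. By density and Fatou's lemma, we may assume that only finitely many $f_j$ are nonzero. Then
\[
\iint(f(t)-\bar f)\psi\,dx\,dv=4\pi^2\int G_L(t)\,dL,\qquad G_L(t)=\sum_{j\ne0}\int f_j\psi_{-j}\,e^{-2\pi ij\omega t}\,T\,dE.
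\]

Fix $L$. For $\mu\in\mathbb R$, let $J(\mu)$ be the set of $j\ne0$ for which the equation $j\omega(E,L)=\mu$ has a solution $E=E_j(\mu)$ with $(E,L)\in\Omega$. This solution is unique. Changing variables in each term, we see that $G_L$ is the Fourier transform of
\[
D(\mu)=\sum_{j\in J(\mu)}\frac{f_j\psi_{-j}T}{|j|\,|\partial_E\omega|}\bigg|_{E=E_j(\mu)}.
\]
The elements of $J(\mu)$ have a common sign and satisfy $|\mu|T_0\le|j|\le|\mu|T_1$. Hence $\sum_{j\in J(\mu)}1/|j|\le1+\log(T_1/T_0)$. By the Cauchy-Schwarz inequality,
\[
|D(\mu)|^2\le C\|\psi\|_{L^\infty}^2\sum_{j\in J(\mu)}\frac{|f_j|^2}{|j|\,|\partial_E\omega|}\bigg|_{E=E_j(\mu)}.
\]
Integrate in $\mu$ and undo the change of variables. Plancherel's theorem gives
\[
\|G_L\|_{L^2(\mathbb R)}^2\le C\|\psi\|_{L^\infty}^2\sum_j\int|f_j|^2dE,
\]
with $C$ independent of $L$. By \eqref{admissible}, $L$ ranges over a bounded interval. Minkowski's inequality and the Cauchy-Schwarz inequality in $L$ complete the proof.
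\end{proof}

\section{Equilibria with a non-monotone period}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $\ell>0$. By \eqref{Y}, $Y''$ is continuous on $[0,R^2)$, vanishes at $0$, and is positive elsewhere. As $L\to0$ we have $r_L\to0$. By \eqref{tau},
\[
\lim_{E\downarrow E_{\min}(L)}T(E,L)=\frac{\pi}{\sqrt{Y''(r_L^2)}}\longrightarrow\infty\qquad\text{as }L\to0.
\]
On the other hand, fix $E_1\in(U(0),E_0)$. For the orbit $(E_1,L)$, as $L\to0$, we have $z_1\to0$ while $z_2$ tends to a point of $(0,R^2)$. By \eqref{HG}, $Y[z_1,z,z_2]$ stays bounded below by a positive constant for $z\in[z_1,z_2]$. So $T(E_1,L)$ stays bounded. For small $L$, it follows that $\partial_ET(E,L)<0$ for some $E\in(E_{\min}(L),E_1)$. The statement on polytropes follows from this and Theorem \ref{main}.

(2) Start with an isotropic polytrope with $\Phi(\eta)=\eta$, which has finite radius. Choose $r_1>0$ so small that $m(r_1)<2r_1\theta(r_1)$, and put $\eta_1=\theta(r_1)$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $\eta>0$, define
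\[
\Phi_\delta(\eta)=\eta+\delta^{1/4}\chi\Big(\frac{\eta-\eta_1}{\delta}\Big).
\]
By \eqref{rho}, the corresponding functions $\varrho_\delta$ converge to $\varrho$ in $C^1$ on bounded intervals as $\delta\to0$. However,
\[
\varrho_\delta''(\eta_1+\delta)=\frac{c_0}{2}\int_0^{\eta_1+\delta}\frac{\Phi_\delta'(\eta)}{\sqrt{\eta_1+\delta-\eta}}\,d\eta\ge\frac{c_0}{2}\,\delta^{-1/4}\longrightarrow\infty.
\]

Extend $\varrho_\delta$ by zero to negative arguments. Let $\theta_\delta$ be the regular solution of $(r^2\theta_\delta')'=-4\pi r^2\varrho_\delta(\theta_\delta)$ with $\theta_\delta(0)=\theta(0)$. Then $\theta_\delta\to\theta$ in $C^1$ on bounded intervals. In particular, $\theta_\delta$ has a zero for small $\delta$, so it defines a steady state of finite radius.

Define $r_\delta$ by $\theta_\delta(r_\delta)=\eta_1+\delta$, so that $r_\delta\to r_1$. At $r_\delta$, the quantities $u$, $y$ and $A$ of the perturbed state have finite positive limits, while $\nu\to\infty$. By \eqref{B}, $B\to\infty$.

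Take $L=r_\delta m_\delta(r_\delta)$, so that $r_L=r_\delta$ and $X=1+u$ at this point. For small $\delta$ we get $5A^2-3XB<0$, and also $E_{\min}(L)<E_0$ by the choice of $r_1$. Lemma \ref{small} shows that $\partial_ET(E,L)<0$ for $E$ slightly larger than $E_{\min}(L)$.
\end{proof}

To locate the maximum of $T$, and with it the lower edge of the nonzero essential spectrum of the linearized system, one also has to understand the dependence on $L$. In the variable $z$ the analogue of $S$ does not involve $L$, so the constraint \eqref{admissible} cannot be used as it was in Lemma \ref{final}. We expect the following to be true, but have no proof.

\begin{conjecture}
For every isotropic polytrope with $0\le k<\frac72$, we have $\partial_LT<0$ on $\Omega$.
\end{conjecture}

\end{document}
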